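\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\ep}{\varepsilon}

\title[Critical generalized fractional Brownian motion]{The generalized fractional Brownian motion at the critical index: sharp modulus of continuity and Chung's LIL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Let $X$ be the generalized fractional Brownian motion of Pang and Taqqu, with parameters $\gamma\in(0,1)$ and $\alpha$. Wang and Xiao (2022) found the order of its uniform and Chung-type oscillations for $\alpha<1/2$, and Li, Tong and Wang (2026) identified the constants. We solve both problems at the critical index $\alpha=1/2$, which these papers leave open.

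We prove that the modulus of continuity $\omega(r)$ of $X$ on $[a,b]\subset(0,\infty)$ is almost surely asymptotic to $2^{-1/2}a^{-\gamma/2}r\ln r^{-1}$, and we determine the next two terms. The difference $\sqrt2a^{\gamma/2}\omega(r)/r-\ln r^{-1}$, divided by $\ln\ln r^{-1}$, has lower limit $-7/4$ and upper limit $-5/4$. Its fluctuations in law are half-normal and of order $\sqrt{\ln\ln r^{-1}}$. We also prove Chung's law of the iterated logarithm at every fixed $t>0$, with a constant twice as large as the subcritical formula predicts, and a local functional law of the iterated logarithm.

\section{Introduction and main results}

Let $B(du)$ be a Gaussian white noise on $\RR$. In their study of shot noise with non-stationary amplitudes, Pang and Taqqu \cite{PT} obtained as a scaling limit the process
\begin{equation}\label{eq X}
X(t)=\int_{\RR}\big((t-u)_+^{\alpha}-(-u)_+^{\alpha}\big)|u|^{-\gamma/2}B(du),\qquad t\ge0,
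\end{equation}
where $0\le\gamma<1$ and $|\alpha-\gamma/2|<1/2$. It is called the generalized fractional Brownian motion (GFBM). It is self-similar of index $H=\alpha-\gamma/2+1/2$, and for $\gamma=0$ it reduces to fractional Brownian motion (FBM). We always work with continuous versions.

The paths of $X$ are differentiable on $(0,\infty)$ exactly when $\alpha>1/2$; see \cite{IPT,WX}. Wang and Xiao \cite{WX} established, up to unspecified constants, the uniform modulus of continuity and Chung's law of the iterated logarithm (LIL) for $X$ when $\alpha<1/2$, and for $X'$ when $\alpha>1/2$. For $\alpha=1/2$ they proved the upper bound $O(h\ln h^{-1})$ for the uniform modulus and conjectured that it is exact \cite[Theorem 1.1(b) and Remark 1.1(ii)]{WX}. The uniform modulus, Chung's LIL and Strassen's local LIL for $\alpha=1/2$ are all listed as open problems in \cite[Section 2]{WX2}.

Recently, Li, Tong and Wang \cite{LTW} identified the constants for $\alpha<1/2$. They showed that $X$ differs from a weighted FBM of index $\alpha+1/2$ by a $C^1$ process. At $\alpha=1/2$ the integral defining this FBM diverges, and a $C^1$ remainder is no longer negligible on the scale of Chung's LIL. For an approach to moduli of continuity of general Gaussian fields through correlation bounds, see Lee and Zhang \cite{LZ}.

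This paper treats the critical case. From now on,
\[
\alpha=1/2,\qquad \gamma\in(0,1),
\]
and for small $r>0$ we write $L_1=\ln r^{-1}$ and $L_{j+1}=\ln L_j$. Given $0<a<b<\infty$, put
\[
\omega(r)=\sup_{a\le t\le b}\ \sup_{0\le h\le r}|X(t+h)-X(t)|,\qquad
\Theta(r)=\sqrt2\,a^{\gamma/2}\,\frac{\omega(r)}{r}-L_1 .
\]
Part (a) of our first theorem proves the conjecture of \cite{WX} and gives the constant. Parts (b) and (c) give the second and third order terms.

\begin{theorem}\label{thm unif}
Let $0<a<b<\infty$.
\begin{itemize}
\item[(a).] Almost surely,
\[
\lim_{r\to0+}\sup_{a\le t\le b}\sup_{0<h\le r}\frac{|X(t+h)-X(t)|}{h\ln h^{-1}}
=\lim_{r\to0+}\frac{\omega(r)}{r\ln r^{-1}}=\frac{a^{-\gamma/2}}{\sqrt2}.
\]
\item[(b).] Almost surely,
\[
\liminf_{r\to0+}\frac{\Theta(r)}{L_2}=-\frac74,\qquad \limsup_{r\to0+}\frac{\Theta(r)}{L_2}=-\frac54.
\]
More precisely, almost surely,
\begin{equation}\label{eq third}
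-\infty<\liminf_{r\to0+}\frac{\Theta(r)+\frac74L_2}{L_3}<\infty,\qquad
\limsup_{r\to0+}\frac{\Theta(r)+\frac54L_2}{\sqrt{L_2L_4}}=1.
\end{equation}
\item[(c).] Let $\mathcal N$ be a standard normal random variable. As $r\to0+$,
\[
\frac{\Theta(r)+\frac74L_2}{\sqrt{L_2}}\ \longrightarrow\ \frac{|\mathcal N|}{\sqrt2}\qquad\text{in distribution.}
\]
\end{itemize}
\end{theorem}

\begin{remark}{\rm
The distributional derivative of $X$ is a log-correlated Gaussian field multiplied by $t^{-\gamma/2}$. This explains the coefficients $\frac74=\frac34+1$ and $\frac54=\frac14+1$. In our normalization, $\frac34$ is the correction found by Bramson \cite{Br} for branching Brownian motion, and extended to log-correlated fields in \cite{Ac,DRZ,Ma}. The value $\frac14$ corresponds to the almost sure upper envelope found by Hu and Shi \cite{HS} for branching random walks.

The additional $1$ comes from the weight, which confines the largest increments to a distance of about $1/L_1$ from $a$. The average slope of $X$ on that short interval produces the half-normal term. A related Gaussian effect on shrinking intervals is discussed for the Riemann zeta function in \cite{AOR}.}
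\end{remark}

To state Chung's LIL, we recall a theorem of Li and Linde \cite{LL}; see also \cite{LS}. For every $\eta>0$ the limit
\begin{equation}\label{eq kappa}
\kappa_\eta=-\lim_{\ep\to0+}\ep^{1/\eta}\ln\PP\bigg\{\sup_{0\le t\le1}\Big|\int_0^t(t-u)^{\eta-1/2}B(du)\Big|\le\ep\bigg\}
\end{equation}
exists in $(0,\infty)$.

\begin{theorem}\label{thm Chung}
For every $t>0$,
\begin{equation}\label{eq Chung}
\liminf_{r\to0+}\sup_{0\le h\le r}\frac{|X(t+h)-X(t)|}{r/\ln\ln r^{-1}}=2\kappa_1t^{-\gamma/2},\qquad\text{a.s.}
\end{equation}
If the supremum is taken over $|h|\le r$, then the lower limit is $4\kappa_1t^{-\gamma/2}$ a.s.
\end{theorem}

\begin{remark}{\rm
When $\eta=\alpha+1/2<1$, the constant in the one-sided Chung's LIL is $\kappa_\eta^{\eta}t^{-\gamma/2}$, by \cite[Theorem 1.1(ii)]{LTW} and \cite{LL}. Setting $\eta=1$ gives only half of \eqref{eq Chung}. The reason is that, at the critical index, the slope of $X$ at scale $e^{-n}$ behaves like a random walk in $n$. Small oscillations require this walk to be near zero, which happens at only about $\sqrt N$ of the first $N$ scales.}
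\end{remark}

The same random walk governs the large oscillations at a fixed point.

\begin{theorem}\label{thm LIL}
Fix $t>0$. Almost surely, the functions
\[
x\longmapsto\frac{X(t+rx)-X(t)}{r\sqrt{L_1L_3}},\qquad x\in[-1,1],
\]
are relatively compact in $C([-1,1])$ as $r\to0+$, and their limit points are exactly the maps $x\mapsto vx$ with $|v|\le t^{-\gamma/2}/\sqrt2$. In particular,
\begin{equation}\label{eq LIL}
\limsup_{r\to0+}\sup_{|h|\le r}\frac{|X(t+h)-X(t)|}{r\sqrt{\ln r^{-1}\,\ln\ln\ln r^{-1}}}=\frac{t^{-\gamma/2}}{\sqrt2},\qquad\text{a.s.}
\end{equation}
\end{theorem}

\begin{remark}{\rm
This corrects \cite[Theorem 1.5(b)]{WX}, where a positive upper limit is asserted for the normalization $r\sqrt{L_1L_2}$. By \eqref{eq LIL}, that upper limit is zero. The triple logarithm is the one familiar from Makarov's LIL \cite{Mak}.}
\end{remark}

The proofs rest on a decomposition $X(t)=\frac12t^{-\gamma/2}G(t)+S(t)$, where $S$ has a locally H\"older continuous derivative and $G$ is the primitive of a log-correlated field with independent scales. Section 2 constructs this decomposition. Section 3 estimates the largest increments of $G$ over a window of scales. Sections 4 and 5 contain the small ball estimates and Chung's LIL for $G$. The three theorems are deduced in Section 6.

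The letters $c$ and $C$ denote positive, finite, non-random constants which may change from line to line. We use freely Dudley's entropy bound, Borell's concentration inequality, and the following standard inequalities (see \cite{LiShao}). If $\zeta$ is a centered Gaussian element of a separable Banach space and $|\cdot|_\zeta\in[0,\infty]$ is its Cameron--Martin norm, then for every deterministic $f$,
\begin{equation}\label{eq shift}
e^{-|f|_\zeta^2/2}\,\PP\{\|\zeta\|\le\ep\}\le\PP\{\|\zeta+f\|\le\ep\}\le\PP\{\|\zeta\|\le\ep\}.
\end{equation}

\section{A log-correlated field and a decomposition of $X$}

\subsection{The field $\xi$ and its primitive $G$}
We use a $\star$-scale invariant field of the kind studied in \cite{Ma}. Fix an even, nonnegative $\phi\in C_c^\infty((-\frac12,\frac12))$ with $\int\phi^2=1$, and let $k=\phi*\phi$. Then $k(0)=1$. The Fourier transform $\widehat k(\lambda)=\int e^{-i\lambda x}k(x)dx$ is nonnegative and rapidly decreasing, with $\widehat k(0)>0$ and $\int_0^\infty\widehat k=\pi$. For a white noise $\mathcal W$ on $[0,\infty)\times\RR$, define
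\[
\xi_s(x)=\int_{[0,s]\times\RR}e^{w/2}\phi\big(e^w(x-y)\big)\,\mathcal W(dw,dy),\qquad s\ge0,\ x\in\RR.
\]
Its covariance is
\begin{equation}\label{eq cov}
\EE[\xi_s(x)\xi_{s'}(x')]=\int_0^{s\wedge s'}k\big(e^w(x-x')\big)dw .
\end{equation}
We take a version for which $\xi_s(x)$ and its $x$-derivative $\xi'_s(x)$ are jointly continuous, and we put $\FF_s=\sigma(\xi_w:w\le s)$. The field has the following properties.

\begin{itemize}
\item[(P1)] The law of $\xi$ is invariant under translations in $x$, and $s\mapsto\xi_s(x)$ is a standard Brownian motion. For each $m\ge0$, the field
\[
\xi^{(m)}_s(x)=\xi_{m+s}(e^{-m}x)-\xi_m(e^{-m}x)
\]
is a copy of $\xi$ independent of $\FF_m$.
\item[(P2)] The restrictions of $\xi$ to subsets of $\RR$ at mutual distances at least $1$ are independent.
\item[(P3)] Let $\Lambda_s(x)=e^{-s}\sup\{|\xi_s'(u)|:|u-x|\le2e^{-s}\}$. Then $\PP\{\Lambda_s(x)>z\}\le Ce^{-cz^2}$ for all $z>0$, uniformly in $s$ and $x$.
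\item[(P4)] Let $0\le\mu\le\sqrt2$ and $d\QQ=\exp(\mu\xi_m(x)-\mu^2m/2)\,d\PP$. Under $\QQ$, the process $\xi_s(x)-\mu s$, $s\le m$, is a standard Brownian motion. The field $\xi^{(m)}$ keeps its law and its independence of $\FF_m$, and $\Lambda_m(x)$ still satisfies a uniform bound as in (P3).
\end{itemize}
Indeed, (P1) and (P2) follow from \eqref{eq cov}. The process $u\mapsto e^{-s}\xi'_s(x+e^{-s}u)$ and its mean-square derivative have variances bounded uniformly in $s$, so (P3) follows from the inequalities of Dudley and Borell. Finally, (P4) is the Cameron--Martin theorem: the mean of $\xi_m'(u)$ under $\QQ$ is $\mu\int_0^me^wk'(e^w(u-x))dw=O(e^m)$.

The process $x\mapsto\int_0^x\xi_s(u)du$ has stationary increments and spectral density
\[
\frac1{2\pi\lambda^2}\int_0^se^{-w}\,\widehat k(e^{-w}\lambda)\,dw.
\]
As $s\to\infty$ this density increases to $f_G(\lambda)=(2\pi|\lambda|^3)^{-1}\int_0^{|\lambda|}\widehat k$, which satisfies
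\begin{equation}\label{eq fG}
\frac{c}{\lambda^2+|\lambda|^3}\le f_G(\lambda)\le\frac{C}{\lambda^2+|\lambda|^3},\qquad
f_G(\lambda)=\frac{1+O(\lambda^{-2})}{2|\lambda|^3}\quad\text{as }|\lambda|\to\infty .
\end{equation}
Hence the martingale limit $G(x)=\lim_{s\to\infty}\int_0^x\xi_s(u)du$ exists in $L^2$. The process $G$ has stationary increments and spectral density $f_G$. In particular $\EE[(G(x)-G(y))^2]\le C|x-y|$. So we may take $G$ locally H\"older continuous of order $1/3$, and
\begin{equation}\label{eq supG}
\EE\sup_{|x|\le T}|G(x)|\le C\sqrt T,\qquad T>0.
\end{equation}

Denote the difference quotients of $G$ by
\[
A_s(x)=e^s\big(G(x+e^{-s})-G(x)\big).
\]
A superscript $(m)$ indicates that an object is built from $\xi^{(m)}$ instead of $\xi$. The definitions give, for $s\ge m\ge0$,
\begin{align}
G(x)&=\int_0^x\xi_m(u)du+e^{-m}G^{(m)}(e^mx),\label{eq splitG}\\
A_s(x)&=e^s\int_x^{x+e^{-s}}\xi_m(u)du+A^{(m)}_{s-m}(e^mx).\label{eq splitA}
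\end{align}

\subsection{The decomposition of $X$}
We connect $X$ to $G$ through the stationary process
\[
V(t)=\int_{-\infty}^t(t-u)^{1/2}e^{u-t}B(du),\qquad V^0(t)=V(t)-V(0).
\]
The first step of the next proof adapts that of \cite[Proposition 1.1]{LTW}, with $V$ in place of FBM.

\begin{proposition}\label{prop dec}
The process $X$ and the field $\xi$ can be defined on one probability space so that
\begin{equation}\label{eq dec}
X(t)=\tfrac12t^{-\gamma/2}G(t)+S(t),\qquad t>0,
\end{equation}
where, almost surely, $S$ is differentiable on $(0,\infty)$ and $S'$ is locally H\"older continuous of order $1/3$.
\end{proposition}

\begin{proof}
We have $X(t)-t^{-\gamma/2}V(t)=\int F(t,u)B(du)$, where
\[
F(t,u)=(t-u)_+^{1/2}\big(|u|^{-\gamma/2}-t^{-\gamma/2}e^{u-t}\big)-(-u)_+^{1/2}|u|^{-\gamma/2}.
\]
Let $t$ range over an arbitrary interval $[a,b]\subset(0,\infty)$. For $u<a/2$,
\[
|\partial_tF(t,u)|+|\partial_t^2F(t,u)|\le C|u|^{-\gamma/2}(1+|u|)^{-1/2},
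\]
and the right side is square integrable because $0<\gamma<1$. For $u\ge a/2$ we can write $F(t,u)=(t-u)_+^{3/2}g(t,u)$ with $g$ smooth on $(0,\infty)^2$. There $\partial_tF$ is bounded and $\frac12$-H\"older in $t$, uniformly in $u$, and it vanishes for $u>b$. Therefore
\[
\int_\RR|\partial_tF(t,u)-\partial_tF(t',u)|^2du\le C|t-t'|,\qquad t,t'\in[a,b].
\]
By Kolmogorov's theorem, $\int\partial_tF(t,u)B(du)$ has a version which is H\"older continuous of order $1/3$. By the stochastic Fubini theorem, it is the derivative of $X(t)-t^{-\gamma/2}V(t)$. Thus $X(t)-t^{-\gamma/2}V^0(t)$ has the regularity claimed for $S$.

Next, the spectral density of $V$ is
\[
f_V(\lambda)=\frac1{2\pi}\big|\Gamma(3/2)(1+i\lambda)^{-3/2}\big|^2=\frac18(1+\lambda^2)^{-3/2}.
\]
Realize $V^0$ and $G$ as $\int(e^{i\lambda t}-1)\sqrt{f(\lambda)}\,\widetilde B(d\lambda)$, with $f=f_V$ and $f=f_G$ respectively, using the same Hermitian Gaussian white noise $\widetilde B$. Then $V^0-\frac12G$ has spectral density $q=(\sqrt{f_V}-\frac12\sqrt{f_G})^2$. By \eqref{eq fG}, $q(\lambda)$ is $O(\lambda^{-2})$ at zero and $O(|\lambda|^{-7})$ at infinity, so $\int(\lambda^2+\lambda^4)q(\lambda)d\lambda<\infty$. Hence, in this jointly Gaussian coupling,
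\begin{equation}\label{eq VG}
V^0(t)-\tfrac12G(t)=\int_0^t\chi(u)du,
\end{equation}
where $\chi$ is a stationary Gaussian process with $\EE[(\chi(u)-\chi(u'))^2]\le C|u-u'|^2$. In particular, $\chi$ is locally H\"older continuous of order $1/3$.

Finally, glue the laws of the pairs $(X,V^0)$, $(V^0,G)$ and $(G,\xi)$ along their common marginals, by regular conditional distributions. This gives \eqref{eq dec}.
\end{proof}

\section{Maximal increments of $G$}

For a real number $N\ge1$ and an integer $K\ge1$, set
\[
v_{N,K}=\frac1{\sqrt2}\ln\frac{K}{N^{3/2}},\qquad J(N,K)=\{N,N+1,\dots,N+K-1\}.
\]
Let $M_s=\max_{0\le x\le1}A_s(x)$. This section shows that $v_{N,K}$ is the size of the maximum of $M_s-\sqrt2s$ over $K$ consecutive scales.

\begin{proposition}\label{prop max}
There exist constants $c_{3,1},c_{3,2}>0$ such that the following hold for all sufficiently large real $N$ and all integers $1\le K\le3N$.
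\begin{itemize}
\item[(a).] $\displaystyle\PP\Big\{\sup_{N\le s\le N+K}(M_s-\sqrt2s)\ge v_{N,K}+c_{3,1}\ln\ln N\Big\}\le(\ln N)^{-6}$.
\item[(b).] $\displaystyle\PP\Big\{\max_{s\in J(N,K)}(M_s-\sqrt2s)\ge v_{N,K}-3\ln\ln N\Big\}\ge c_{3,2}$.
\end{itemize}
\end{proposition}

We use first and second moments under a barrier. This method goes back to Bramson \cite{Br}, and the idea of counting over many generations at once is taken from A\"id\'ekon and Shi \cite{AS} and Roberts \cite{Ro}. Additional arguments are needed here because $\xi$ is not indexed by a tree and $s\mapsto A_s(x)$ is not adapted.

Let $\beta$ be a standard Brownian motion. By the reflection principle, on the event $\{\max_{s\le t}\beta_s\le y\}$ the variable $y-\beta_t$ has density $(2\pi t)^{-1/2}e^{-(w-y)^2/(2t)}(1-e^{-2wy/t})$ at $w>0$. Hence
\begin{equation}\label{eq ballot}
\PP\Big\{\max_{s\le t}\beta_s\le y,\ \beta_t\ge y-z\Big\}\le yz^2t^{-3/2},\qquad t>0,\ y,z\ge0 .
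\end{equation}
For $y=z=1$ and $t\ge1$, the same probability is at least $ct^{-3/2}$. We write $D_n=e^{-n}\ZZ\cap[0,1]$, so that $e^n\le\#D_n\le2e^n$.

\subsection{The upper bound}
For an integer $n\ge3$ and $x\in\RR$, let
\[
T_n(x)=\sup\big\{\xi_s(u)\vee A_s(u):\ n\le s\le n+1,\ |u-x|\le e^{-n}\big\}.
\]

\begin{lemma}\label{lem cell}
For all integers $n\ge3$ and all $x\in\RR$, $y\ge1$ and $v\le y$,
\begin{equation}\label{eq cell}
\PP\Big\{\max_{s\le n}(\xi_s(x)-\sqrt2s)\le y,\ T_n(x)\ge\sqrt2n+v\Big\}
\le\frac{C(\ln n)^C}{e^{n}n^{3/2}}\,y(1+y-v)^2e^{-\sqrt2v}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=\ln\ln n$ and $m=n-\ell\ge n/2$. By \eqref{eq splitA} and the definition of $\xi^{(m)}$, we have $T_n(x)\le\xi_m(x)+\Delta_1+\Delta_2$, where $\Delta_1=2e^{-\ell}\Lambda_m(x)$ and
\[
\Delta_2=\sup\big\{|\xi^{(m)}_s(u)|\vee|A^{(m)}_s(u)|:\ \ell\le s\le\ell+1,\ |u-e^mx|\le e^{-\ell}\big\}.
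\]
The variable $\Delta_2$ is independent of $\FF_m$. Splitting $\xi^{(m)}$ at level $\ell$ in the same way gives
\[
\Delta_2\le|\xi^{(m)}_\ell(e^mx)|+2\Lambda^{(m)}_\ell(e^mx)+\Delta_3,
\]
where $\Delta_3$ has the law of $\sup\{|\xi_s(u)|\vee|A_s(u)|:0\le s\le1,\ |u|\le1\}$. The first term is the absolute value of a Gaussian variable of variance $\ell$, and the other two have uniform Gaussian tails. By H\"older's inequality,
\begin{equation}\label{eq D2}
\EE e^{2\Delta_2}\le Ce^{C\ell}=C(\ln n)^C .
\end{equation}

Apply (P4) with $\mu=\sqrt2$, and write $\beta_s=\xi_s(x)-\sqrt2s$. Then $d\PP/d\QQ=e^{-m-\sqrt2\beta_m}$. On the event in \eqref{eq cell} we have $\beta_m\ge v-\Delta_1-\Delta_2$. Its probability is therefore at most
\[
e^{-m-\sqrt2v}\,\EE_\QQ\Big[e^{\sqrt2(\Delta_1+\Delta_2)};\ \max_{s\le m}\beta_s\le y,\ \beta_m\ge v-\Delta_1-\Delta_2\Big].
\]
The event $\{\Delta_1>1\}=\{\Lambda_m(x)>\frac12\ln n\}$ contributes at most $Ce^{-c(\ln n)^2}\EE e^{2\Delta_2}$ to this expectation. On its complement we replace $\Delta_1$ by $1$, condition on $\Delta_2$ and use \eqref{eq ballot}. That contribution is at most
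\[
Cy\,m^{-3/2}\,\EE\big[e^{\sqrt2\Delta_2}(y-v+1+\Delta_2)^2\big]\le Cy(1+y-v)^2n^{-3/2}\,\EE e^{2\Delta_2}.
\]
Since $e^{-m}=e^{-n}\ln n$, the lemma follows from \eqref{eq D2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop max}(a)]
For $y\ge1$, let $\tau$ be the first time $s$ at which $\max_{[0,1]}\xi_s=\sqrt2s+y$. Borell's inequality gives $\PP\{\tau<3\}\le Ce^{-cy^2}$. If $n\le\tau<n+1$ with $n\ge3$, then the event in \eqref{eq cell} occurs with $v=y$ for some $x\in D_n$. Summing over $x$ and $n$, we obtain
\[
\PP\{\tau<\infty\}\le Cye^{-\sqrt2y}.
\]
Take $y=5\ln\ln N$, so that this bound is $o((\ln N)^{-6})$.

Let $v=v_{N,K}+c_{3,1}\ln\ln N$. For large $N$ we have $v\le y$ and $1+y-v\le2\ln N$. Suppose that $\tau=\infty$ and $M_s\ge\sqrt2s+v$ for some $s\in[N,N+K]$. Then the event in \eqref{eq cell} occurs for $n=\lfloor s\rfloor$ and some $x\in D_n$. There are at most $K+1$ values of $n$, so this has probability at most
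\[
CKN^{-3/2}(\ln N)^{C+3}e^{-\sqrt2v}=C(\ln N)^{C+3-\sqrt2c_{3,1}}.
\]
Here $C$ does not depend on $c_{3,1}$, and it suffices to choose $c_{3,1}$ large.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem second}
For all sufficiently large real $N$ and all integers $1\le K\le N/\ln N$,
\[
\PP\big\{\xi_n(x)\ge\sqrt2n+v_{N,K}-C\ \text{ for some }n\in J(N,K)\text{ and }x\in D_n\big\}\ge c .
\]
\end{lemma}

\begin{proof}
Write $J=J(N,K)$. Define $\theta$ and $\mu$ by $e^{\theta N}=N^{3/2}/K$ and $\mu=\sqrt{2(1-\theta)}$. Then $0<\theta\le\frac32N^{-1}\ln N$, $\theta K\le\frac32$ and $1\le\mu\le\sqrt2$. Uniformly in $n\in J$,
\begin{equation}\label{eq theta}
\mu n=\sqrt2n+v_{N,K}+O(1),\qquad N^{3/2}/K\le e^{\theta n}\le CN^{3/2}/K .
\end{equation}
Put $\beta^x_s=\xi_s(x)-\mu s$ and
\[
E_{n,x}=\Big\{\max_{s\le n}\beta_s^x\le1,\ \beta_n^x\ge0\Big\},\qquad
\mathcal Z=\sum_{n\in J}\sum_{x\in D_n}\mathbf 1_{E_{n,x}} .
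\]
By (P4) and the lower bound stated after \eqref{eq ballot}, $\PP(E_{n,x})\ge ce^{-(1-\theta)n}n^{-3/2}$. Hence $\EE\mathcal Z\ge c$. Since $\PP\{\mathcal Z>0\}\ge(\EE\mathcal Z)^2/\EE\mathcal Z^2$, it remains to prove that $\EE\mathcal Z^2\le C$.

For $0\le p\le n$, the same change of measure on $[p,n]$ and \eqref{eq ballot} give
\begin{equation}\label{eq cond}
\PP(E_{n,x}\,|\,\FF_p)\le\frac{Ce^{-(1-\theta)(n-p)}}{(1+n-p)^{3/2}}\,\zeta_p^x,\qquad
\zeta_p^x=(2-\beta_p^x)e^{\mu\beta_p^x}\mathbf 1_{\{\max_{s\le p}\beta^x_s\le1\}}.
\end{equation}
Next change the measure on $[0,p]$, and apply \eqref{eq ballot} on each of the events $\{1-j<\beta^x_p\le2-j\}$, $j\ge1$. This yields
\begin{equation}\label{eq zeta}
\EE\big[(\zeta_p^x)^2\big]\le\frac{Ce^{-(1-\theta)p}}{(1+p)^{3/2}}\sum_{j\ge1}j^4e^{-j}\le\frac{Ce^{-(1-\theta)p}}{(1+p)^{3/2}} .
\end{equation}

Consider $n\le n'$ in $J$, $x\in D_n$ and $x'\in D_{n'}$. Let $q$ be the largest nonnegative integer with $|x-x'|\ge e^{q-n}$, and let $q=0$ if there is none. Put $p=n-q\in[0,n]$. Since $|x-x'|<e^{1-p}$, at most $Ce^{n+n'-p}=Ce^{n'+q}$ pairs $(x,x')$ correspond to a given $q$.

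The events $E_{n,x}$ and $E_{n',x'}$ are conditionally independent given $\FF_p$. For $q=0$ this holds because $E_{n,x}\in\FF_p$, and for $q\ge1$ it follows from (P1) and (P2). By \eqref{eq cond}, \eqref{eq zeta} and the Cauchy--Schwarz inequality,
\[
\PP(E_{n,x}\cap E_{n',x'})\le\frac{Ce^{-(1-\theta)(n'+q)}}{[(1+n-q)(1+q)(1+q+n'-n)]^{3/2}} .
\]
Summing and using \eqref{eq theta}, we obtain
\[
\EE\mathcal Z^2\le\frac{CN^{3/2}}{K}\sum_{n\in J}\ \sum_{0\le q\le n}\frac{e^{\theta q}}{(1+n-q)^{3/2}(1+q)^{3/2}}\sum_{i=0}^{K-1}\frac1{(1+q+i)^{3/2}} .
\]
For $q>N/2$ we use $e^{\theta q}\le CN^{3/2}/K$ and bound the last sum by $CKN^{-3/2}$. These terms contribute at most $C\max_{n\in J}\sum_{q\le n}(1+n-q)^{-3/2}\le C$.

For $q\le N/2$ we have $1+n-q\ge N/2$, and the last sum is at most $C(1+q)^{-1/2}$. These terms contribute at most
\[
C\sum_{q\le N/2}\frac{e^{\theta q}}{(1+q)^2}\le C\sum_{q\le N/\ln N}\frac{e^{3/2}}{(1+q)^2}+C\sum_{q>N/\ln N}\frac{N^{3/4}}{(1+q)^2}\le C .
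\]
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop max}(b)]
Let $\ell=\ln\ln N$, $N'=N-\ell$ and $K'=K\wedge\lfloor N'/\ln N'\rfloor$. Then $K'\ge K/(4\ln N)$, so $v_{N',K'}\ge v_{N,K}-\ell/\sqrt2-C$. By Lemma \ref{lem second}, with probability at least $c$ there is a pair $(n,x)$ with $n\in J(N',K')$, $x\in D_n$ and
\begin{equation}\label{eq high}
\xi_n(x)\ge\sqrt2n+v_{N,K}-\ell .
\end{equation}
The right side is at least $\sqrt2n-2\ln N$. By (P4) with $m=n$ and $\mu=\sqrt2$, a given pair satisfies both \eqref{eq high} and $\Lambda_n(x)>\ln N$ with probability at most $Ce^{-n}N^{2\sqrt2}e^{-c(\ln N)^2}$. The sum of these bounds over all pairs tends to zero. So, with probability at least $c/2$, some pair satisfies \eqref{eq high} and $\Lambda_n(x)\le\ln N$.

Select the first such pair in lexicographic order. The event that a given $(n,x)$ is selected belongs to $\FF_n$. On this event, \eqref{eq splitA} gives
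\[
A_{n+\ell}(x)\ge\xi_n(x)-e^{-\ell}\Lambda_n(x)+A_\ell^{(n)}(e^nx)\ge\xi_n(x)-1+A_\ell^{(n)}(e^nx).
\]
The last term is centered Gaussian and independent of $\FF_n$. Hence, with conditional probability at least $1/2$,
\[
M_{n+\ell}-\sqrt2(n+\ell)\ge v_{N,K}-(1+\sqrt2)\ell-1\ge v_{N,K}-3\ell .
\]
Since $n+\ell\in J(N,K)$, this proves (b).
\end{proof}

\section{Small ball probabilities of $G$}

In this section and the next, $I$ is either $[0,1]$ or $[-1,1]$, $|I|$ is its length, and $\|\cdot\|$ is the supremum norm on $I$. We put
\[
\varkappa=2\kappa_1|I|.
\]

Call a continuous centered Gaussian process $\zeta$ on a compact interval \emph{negligible} if $\ep\ln\PP\{\sup|\zeta|\le\ep\}\to0$ as $\ep\to0+$. The Gaussian correlation inequality \cite{Roy} states that a centered Gaussian measure $\nu$ satisfies $\nu(A\cap A')\ge\nu(A)\nu(A')$ for closed symmetric convex sets $A$ and $A'$. Thus, if $\zeta_1$ and $\zeta$ are centered and jointly Gaussian and $0<\delta<1$, then
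\[
\PP\{\sup|\zeta_1+\zeta|\le\ep\}\ge\PP\{\sup|\zeta_1|\le(1-\delta)\ep\}\,\PP\{\sup|\zeta|\le\delta\ep\}.
\]
The same inequality applies to $\zeta_1+\zeta$ and $-\zeta$. It follows that adding a negligible, jointly Gaussian process to $\zeta_1$ does not change $\lim_{\ep\to0+}\ep\ln\PP\{\sup|\zeta_1|\le\ep\}$.

\begin{lemma}\label{lem negl}
Let $\zeta(t)=\int_0^t\zeta'(u)du$ for $0\le t\le T$, where $\zeta'$ is a measurable centered Gaussian process with $\int_0^T\EE[\zeta'(u)^2]du<\infty$. Then $\zeta$ is negligible.
\end{lemma}

\begin{proof}
We use an argument of Chen and Li \cite{CL}. Let $\beta$ be an independent Brownian motion and let $\lambda>0$. Apply \eqref{eq shift}, first conditionally on $\beta$ and then conditionally on $\zeta$. This gives
\[
\PP\{\sup|\zeta|\le\ep\}\ge\PP\{\sup|\beta+\lambda\zeta|\le\lambda\ep\}\ge\PP\{\sup|\beta|\le\lambda\ep\}\,\EE e^{-\lambda^2\|\zeta'\|_{L^2}^2/2}.
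\]
The first factor on the right is at least $\exp(-C/(\lambda\ep)^2)$. The second equals $\prod_j(1+\lambda^2\mu_j)^{-1/2}$, where the $\mu_j$ are the covariance eigenvalues of $\zeta'$. Since $\sum_j\mu_j<\infty$, it is $e^{-o(\lambda^2)}$ as $\lambda\to\infty$. The choice $\lambda^2=z/\ep$ now gives $\liminf_{\ep\to0+}\ep\ln\PP\{\sup|\zeta|\le\ep\}\ge-C/z$ for every $z>0$.
\end{proof}

\begin{proposition}\label{prop sb}
\begin{itemize}
\item[(a).] $\lim_{\ep\to0+}\ep\ln\PP\{\|G\|\le\ep\}=-\varkappa$.
\item[(b).] For all $f\in C^2(I)$ with $f(0)=0$ and all $\ep>0$,
\[
\PP\{\|G+f\|\le\ep\}\ge\exp\big(-C(\|f'\|+\|f''\|)^2\big)\,\PP\{\|G\|\le\ep\}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a). Let $R(t)=\int_0^t(t-u)^{1/2}B(du)$. This process is self-similar of index $1$, so \eqref{eq kappa} gives
\[
\lim_{\ep\to0+}\ep\ln\PP\Big\{\sup_{[0,|I|]}|2R|\le\ep\Big\}=-\varkappa.
\]
The kernel of $V-R$ is $(t-u)_+^{1/2}(e^{u-t}-\mathbf 1_{\{u>0\}})$. For $0<t\le2$, its $t$-derivative is bounded when $0<u<t$, and is at most $Ce^{u/2}(t-u)^{-1/2}$ in absolute value when $u<0$. The squared $L^2(du)$-norm of this derivative is thus at most $C\ln(2+1/t)$, which is integrable in $t$.

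By Lemma \ref{lem negl}, $V^0-R$ is negligible on $[0,|I|]$. So is $V^0-\frac12G$, in the coupling \eqref{eq VG}. We may therefore replace $2R$ first by $2V^0$ and then by $G$. This settles the case $I=[0,1]$. For $I=[-1,1]$, note that $G$ has the law of $G(1+\cdot)-G(1)$, and that the constant process $G(1)$ is negligible.

(b). Extend $f$ to a $C^2$ function supported in $[-2,2]$, with $C^2$-norm at most $C(\|f'\|+\|f''\|)$. Since $f(0)=0$, we have $f(x)=\frac1{2\pi}\int(e^{i\lambda x}-1)\widehat f(\lambda)d\lambda$. The spectral representation of $G$, \eqref{eq fG} and Plancherel's identity give
\[
|f|_G^2\le C\int\frac{|\widehat f(\lambda)|^2}{f_G(\lambda)}d\lambda\le C\int(\lambda^2+\lambda^4)|\widehat f(\lambda)|^2d\lambda\le C(\|f'\|+\|f''\|)^2 .
\]
Now (b) follows from \eqref{eq shift}.
\end{proof}

\section{Chung's law of the iterated logarithm for $G$}

The remainder $S$ in \eqref{eq dec} contributes a linear term which is larger than $r/L_2$ and may depend on $G$. For this reason we prove Chung's LIL for all linear perturbations of $G$ at once. Let $\iota(x)=x$ and $g_s(x)=e^sG(e^{-s}x)$ for $x\in I$.

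\begin{proposition}\label{prop Chung}
Almost surely, for every $v\in\RR$,
\[
\liminf_{s\to\infty}\,(\ln s)\,\|g_s-v\iota\|=2\varkappa .
\]
\end{proposition}

By \eqref{eq splitG},
\begin{equation}\label{eq gs}
g_s(x)=\int_0^x\xi_s(e^{-s}u)du+G^{(s)}(x).
\end{equation}
In particular $\|g_s-\xi_s(0)\iota\|\le\Lambda_s(0)+\|G^{(s)}\|$. Hence (P3) and Borell's inequality give
\begin{equation}\label{eq lin}
\PP\{\|g_s-\xi_s(0)\iota\|>\ln s\}\le Ce^{-c(\ln s)^2},\qquad s\ge1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop Chung}]
It suffices to treat $|v|\le v_0$ for a fixed integer $v_0\ge1$. The constants below may depend on $v_0$.

We begin with the lower bound. Fix $0<\lambda<2\varkappa$. Let $E_s$ be the event that $\|g_s-v\iota\|\le\lambda/\ln s$ for some $|v|\le v_0$. On $E_s$, some $v\in(\ln s)^{-2}\ZZ\cap[-v_0,v_0]$ satisfies $\|g_s-v\iota\|\le\lambda/\ln s+(\ln s)^{-2}$. If $s$ is large, then on $E_s$ we also have $|\xi_s(0)|\le2\ln s$, unless the event in \eqref{eq lin} occurs.

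Condition on $\FF_s$, and use \eqref{eq gs} and the upper bound in \eqref{eq shift}. Together with Proposition \ref{prop sb}(a), this gives
\begin{align*}
\PP(E_s)&\le C(\ln s)^2\,\PP\{|\xi_s(0)|\le2\ln s\}\,\PP\Big\{\|G\|\le\frac{\lambda}{\ln s}+\frac1{(\ln s)^2}\Big\}+Ce^{-c(\ln s)^2}\\
&\le s^{-1/2-\varkappa/\lambda+o(1)} .
\end{align*}
For every $\delta>0$ this bound is summable over $s\in\delta\mathbb N$. The function
\[
s\mapsto e^{-s}\|g_s-v\iota\|=\sup_{h\in e^{-s}I}|G(h)-vh|
\]
is nonincreasing. So the Borel--Cantelli lemma shows that, almost surely, the lower limit is at least $e^{-\delta}\lambda$ for all $|v|\le v_0$. Now let $\delta\downarrow0$ and $\lambda\uparrow2\varkappa$.

For the upper bound, fix $\lambda>2\varkappa$ and choose $\eta>0$ with $\varkappa/\lambda<\frac12-3\eta$. For a large integer $N$, set
\[
\ep=\frac{\lambda}{\ln N},\quad\rho=\frac1{(\ln N)^2},\quad\ell=3\ln\ln N,\quad d=\lceil(\ln N)^2\rceil,\quad J_N=d\ZZ\cap[N,2N].
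\]

\emph{Step 1: there are many scales with bounded slope.}
Let $\nu_N=\#\{n\in J_N:|\xi_n(0)|\le1\}$. Since $\xi_\cdot(0)$ is a Brownian motion, $c\sqrt N/d\le\EE\nu_N\le C\sqrt N/d$ and
\[
\EE\nu_N^2\le\Big(1+C\sum_{1\le i\le N/d}(id)^{-1/2}\Big)\EE\nu_N\le CN/d^2 .
\]
The Paley--Zygmund inequality gives $\PP\{\nu_N\ge N^{1/2-\eta}\}\ge c$ for large $N$. Hence the event
\begin{equation}\label{eq io}
\big\{\nu_N\ge N^{1/2-\eta}\text{ for infinitely many }N\big\}
\end{equation}
has positive probability. It is invariant under finite permutations of the i.i.d.\ variables $\xi_{i+1}(0)-\xi_i(0)$. By the Hewitt--Savage law, it has probability one.

\emph{Step 2: truncation.}
For $n\in J_N$, define
\[
\widetilde g_n(x)=\int_0^x\xi^{(n)}_d(e^{-\ell}u)du .
\]
This process is $\FF_{n+d}$-measurable and independent of $\FF_n$. By \eqref{eq splitG},
\[
\|g_{n+\ell}-\xi_n(0)\iota-g_\ell^{(n)}\|\le e^{-\ell}\Lambda_n(0),\qquad
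g_\ell^{(n)}(x)-\widetilde g_n(x)=e^{\ell-d}G^{(n+d)}(e^{d-\ell}x).
\]
By (P3), \eqref{eq supG} and Markov's inequality, for large $N$,
\begin{equation}\label{eq trunc}
\PP\{e^{-\ell}\Lambda_n(0)>\rho\}\le N^{-3},\qquad
\PP\{\|g_\ell^{(n)}-\widetilde g_n\|>\rho\}\le C\rho^{-1}e^{(\ell-d)/2}\le N^{-3}.
\end{equation}
Consequently, almost surely, for all large $N$ and all $n\in J_N$,
\begin{equation}\label{eq approx}
\|g_{n+\ell}-\xi_n(0)\iota-\widetilde g_n\|\le2\rho .
\end{equation}

\emph{Step 3: the probability of success at one scale.}
Let $|z|\le v_0+1$. By \eqref{eq gs}, $g_\ell-z\iota=f+G^{(\ell)}$, where $f$ is $\FF_\ell$-measurable, $f(0)=0$ and
\[
\|f'\|+\|f''\|\le|\xi_\ell(0)|+|z|+2\Lambda_\ell(0).
\]
The second moment of the right side is at most $C\ell$. Proposition \ref{prop sb} and Jensen's inequality give
\[
\PP\{\|g_\ell-z\iota\|\le\ep\}\ge e^{-C\ell}\,\PP\{\|G\|\le\ep\}=N^{-\varkappa/\lambda+o(1)} .
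\]
Combining this with \eqref{eq trunc}, we obtain for large $N$, uniformly in $z$,
\begin{equation}\label{eq succ}
\PP\{\|\widetilde g_n-z\iota\|\le\ep+\rho\}\ge\pi_N:=N^{-1/2+2\eta}.
\end{equation}

\emph{Step 4: success for every slope.}
For $v\in\rho\ZZ\cap[-v_0,v_0]$ and $n\in J_N$, consider the event
\[
F_{n,v}=\big\{\|\widetilde g_n-(v-\xi_n(0))\iota\|\le\ep+\rho\big\}\in\FF_{n+d}.
\]
By \eqref{eq succ} and the inequality $(1-\pi_N)e^{\pi_N}\le1$,
\[
\EE\Big[\mathbf 1_{F_{n,v}^c}\exp\big(\pi_N\mathbf 1_{\{|\xi_n(0)|\le1\}}\big)\,\Big|\,\FF_n\Big]\le1 .
\]
Successive conditioning gives $\EE[e^{\pi_N\nu_N};\,\bigcap_{n\in J_N}F_{n,v}^c]\le1$. Hence
\[
\PP\Big(\{\nu_N\ge N^{1/2-\eta}\}\cap\bigcap_{n\in J_N}F_{n,v}^c\Big)\le\exp(-N^\eta).
\]
This bound is summable over $N$ and the $O((\ln N)^2)$ values of $v$.

Combine the Borel--Cantelli lemma with \eqref{eq io} and \eqref{eq approx}. Almost surely there are infinitely many $N$ such that, for every real $|v|\le v_0$, some $n\in J_N$ satisfies $\|g_{n+\ell}-v\iota\|\le\ep+4\rho$. Since $\ln(n+\ell)\sim\ln N$, the lower limit is at most $\lambda$ for all $|v|\le v_0$. Letting $\lambda\downarrow2\varkappa$ finishes the proof.
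\end{proof}

\section{Proofs of the main theorems}

The theorems concern only the law of $X$, so we work on the probability space of Proposition \ref{prop dec}.

\subsection{Proof of Theorem \ref{thm unif}}
Let $W(s)=\xi_s(a)$, which is a standard Brownian motion. For real $n\ge1$, put
\[
\Psi(n)=\Theta(e^{-n})-\frac{|W(\ln n)|}{\sqrt2}.
\]
In this subsection $N$ runs through the powers of $2$. We deduce the theorem from the following stronger statement.

\begin{proposition}\label{prop strong}
There is a constant $c_{6,1}$ with the following properties.
\begin{itemize}
\item[(i).] Almost surely, for all large real $n$,
\[
-\tfrac74\ln n-c_{6,1}\ln\ln n\le\Psi(n)\le-\tfrac54\ln n+c_{6,1}\ln\ln n .
\]
\item[(ii).] Almost surely, for all large $N$, there is $n\in[N,2N]$ with $\Psi(n)\ge-\frac54\ln n-c_{6,1}\ln\ln n$.
\item[(iii).] The inequality $\Psi(n)\le-\frac74\ln n+c_{6,1}\ln\ln n$ holds with probability tending to one as $n\to\infty$. Almost surely, it holds for all large powers of $2$.
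\end{itemize}
\end{proposition}

\begin{proof}
Write $m=\ln N$ and $p=m+2\ln m$, so that $e^p=Nm^2$. Note that $\sum_Nm^{-2}<\infty$. The pathwise inequalities in Steps 1--3 hold almost surely for all large $N$.

\emph{Step 1: reduction to a weighted maximum.}
Define
\[
U_s=\max_{a\le t\le b}(a/t)^{\gamma/2}|A_s(t)|,\qquad U_n^*=\sup_{s\ge n}e^{n-s}U_s .
\]
By \eqref{eq dec}, $X(t+h)-X(t)=\frac12t^{-\gamma/2}(G(t+h)-G(t))+O(h)$ uniformly in $t\in[a,b]$, with a finite random implied constant. Thus, almost surely,
\begin{equation}\label{eq ThetaU}
\sqrt2\,\Theta(e^{-n})=U_n^*-\sqrt2n+O(1).
\end{equation}
Apply Proposition \ref{prop max}(a) with $K=N$ to $\xi$ and $-\xi$, on finitely many unit intervals covering $[a,b]$. The Borel--Cantelli lemma gives
\begin{equation}\label{eq crude}
\max_{a\le t\le b}|A_s(t)|\le\sqrt2s\qquad\text{for all }s\ge N .
\end{equation}
Let $n\in[N,2N]$, and let $\bar n$ be the least element of $N^{-1}\ZZ$ with $\bar n\ge n$. By \eqref{eq crude}, $e^{n-s}U_s\le n$ for $s\ge n+1$, and $(1-e^{n-\bar n})U_{\bar n}\le3$. Therefore
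\begin{equation}\label{eq Ustar}
U_{\bar n}-3\le U_n^*\le n\vee\sup_{n\le s\le n+1}U_s .
\end{equation}

\emph{Step 2: the coarse field is nearly constant near $a$.}
Since $1-k(z)\le Cz^2/(1+z^2)$, formula \eqref{eq cov} gives
\[
\EE\big[(\xi_p(u)-\xi_p(u'))^2\big]\le C\ln\big(1+e^{2p}|u-u'|^2\big).
\]
In the canonical metric of $\xi_p$, the interval $[a,a+2m^2/N]$ therefore has diameter at most $C\sqrt{\ln m}$. It can be covered by $1+Cm^4/\ep$ balls of radius $\ep$. By Dudley's bound, the expected oscillation of $\xi_p$ on this interval is at most $C\ln m$. Borell's inequality and the reflection principle now show that, for a large enough $C$,
\begin{equation}\label{eq osc}
\sup_{a\le u\le a+2m^2/N}|\xi_p(u)-W(p)|+\sup_{m\le s\le p}|W(s)-W(p)|\le C\ln m
\end{equation}
outside an event of probability $O(m^{-2})$. So \eqref{eq osc} holds almost surely for all large $N$. By \eqref{eq splitA}, we then have
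\begin{equation}\label{eq local}
\big|A_s(t)-W(p)-A^{(p)}_{s-p}(e^pt)\big|\le C\ln m\qquad\text{for }a\le t\le a+m^2/N,\ s\ge N .
\end{equation}

\emph{Step 3: localization.}
Let $\sigma$ be the sign of $W(p)$, and define
\begin{align*}
Y^+(s)&=\max_{0\le x\le m^4}\big|A^{(p)}_{s-p}(e^pa+x)\big|-\sqrt2(s-p),\\
Y^-(s)&=\max_{0\le x\le m^2}\sigma A^{(p)}_{s-p}(e^pa+x)-\sqrt2(s-p).
\end{align*}
On $[a,b]$ we have $1-C(t-a)\le(a/t)^{\gamma/2}\le1-c(t-a)$. Let $s\in[N,3N]$. By \eqref{eq crude},
\begin{align*}
(a/t)^{\gamma/2}|A_s(t)|&\le\sqrt2s-cm^2&&\text{if }a+m^2/N\le t\le b,\\
(a/t)^{\gamma/2}|A_s(t)|&\ge\sigma A_s(t)-C&&\text{if }a\le t\le a+1/N.
\end{align*}
Together with \eqref{eq local} and $p=o(m^2)$, these inequalities give
\[
Y^-(s)-C\ln m\le U_s-\sqrt2(s-p)-|W(p)|\le\big(Y^+(s)\vee(-cm^2)\big)+C\ln m .
\]
Combining this with \eqref{eq ThetaU}, \eqref{eq Ustar} and \eqref{eq osc}, we obtain for all $n\in[N,2N]$,
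\begin{equation}\label{eq sandwich}
Y^-(\bar n)-C\ln m\le\sqrt2\big(\Psi(n)+m\big)\le\Big(\sup_{n\le s\le n+1}Y^+(s)\vee(-cm^2)\Big)+C\ln m .
\end{equation}

\emph{Step 4: estimates for $Y^\pm$.}
Let $n\in[N,2N]$ be real, and let $1\le K\le2N$ be an integer. Then $v_{n-p,K}=v_{N,K}+O(1)$. Proposition \ref{prop max}(a), with a union bound over two signs and $\lceil m^4\rceil$ unit intervals, gives
\begin{equation}\label{eq Yplus}
\PP\Big\{\sup_{n\le s\le n+K}Y^+(s)\ge v_{N,K}+C\ln m\Big\}\le Cm^{-2}.
\end{equation}
Since $\sigma$ is $\FF_p$-measurable, $\sigma\xi^{(p)}(e^pa+\cdot)$ is a copy of $\xi$. Its difference quotients at points of $[3i,3i+1]$ depend only on its restriction to $[3i,3i+2]$. By (P2), these restrictions are independent for $0\le i<\lfloor m^2/3\rfloor$. Proposition \ref{prop max}(b) therefore gives
\begin{equation}\label{eq Yminus}
\PP\Big\{\max_{s\in J(n,K)}Y^-(s)\le v_{N,K}-C\ln m\Big\}\le(1-c_{3,2})^{\lfloor m^2/3\rfloor}\le e^{-cm^2}.
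\end{equation}

We now insert these estimates in \eqref{eq sandwich} and use the Borel--Cantelli lemma. Observe that
\[
\frac{v_{N,K}}{\sqrt2}-m=-\frac74m+\frac12\ln K.
\]
The upper bound in (i) follows from \eqref{eq Yplus} with $n=N$ and $K=2N$. The lower bound in (i) follows from \eqref{eq Yminus} with $K=1$, after a union bound over the $N^2+1$ values of $\bar n$. Part (ii) follows from \eqref{eq Yminus} with $n=K=N$, because integers belong to $N^{-1}\ZZ$. Both claims in (iii) follow from \eqref{eq Yplus} with $K=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm unif}]
By definition, $\Theta(r)=\Psi(L_1)+|W(L_2)|/\sqrt2$. Parts (i) and (iii) of Proposition \ref{prop strong} show that $(\Psi(L_1)+\frac74L_2)/\sqrt{L_2}\to0$ in probability. This proves (c).

By (i), the lower limit in \eqref{eq third} is at least $-c_{6,1}$. The Brownian motion $W$ has arbitrarily large zeros, so \eqref{eq osc} gives $|W(\ln N)|\le C\ln\ln N$ for infinitely many powers $N$ of $2$. By (iii), the lower limit is finite.

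By \eqref{eq osc} again, $W(\ln n)$ varies by $O(\ln\ln N)$ as $n$ ranges over $[N,2N]$. Hence (i) and (ii) show that the upper limit in \eqref{eq third} equals
\[
\limsup_{s\to\infty}\frac{|W(s)|}{\sqrt{2s\ln\ln s}}=1,\qquad\text{a.s.}
\]
This proves \eqref{eq third}, and the other assertions in (b) follow from it.

By (b), $\Theta(r)=o(L_1)$, which identifies the second limit in (a). The function $h\ln h^{-1}$ increases on $(0,1/e)$, so for small $r$,
\[
\frac{\omega(r)}{r\ln r^{-1}}\le\sup_{a\le t\le b}\sup_{0<h\le r}\frac{|X(t+h)-X(t)|}{h\ln h^{-1}}\le\sup_{0<h\le r}\frac{\omega(h)}{h\ln h^{-1}} .
\]
This identifies the first limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm Chung}}
Fix $t>0$. Both $G$ and $S'$ are locally H\"older continuous of order $1/3$. So \eqref{eq dec} gives, almost surely as $h\to0$,
\begin{equation}\label{eq Taylor}
X(t+h)-X(t)=\tfrac12t^{-\gamma/2}\big(G(t+h)-G(t)-v_th\big)+O(|h|^{4/3}),
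\end{equation}
where $v_t=\frac{\gamma}{2t}G(t)-2t^{\gamma/2}S'(t)$. For $|h|\le r$ the error is $o(r/L_2)$.

The process $G(t+\cdot)-G(t)$ has the law of $G$. Proposition \ref{prop Chung} holds for all slopes simultaneously, and hence for the random slope $v_t$. Taking $s=L_1$, we obtain
\[
\liminf_{r\to0+}\frac{L_2}{r}\sup_{h\in rI}|X(t+h)-X(t)|=\tfrac12t^{-\gamma/2}\cdot2\varkappa=2\kappa_1|I|\,t^{-\gamma/2},\qquad\text{a.s.}
\]
The two choices of $I$ give the two assertions.\qed

\subsection{Proof of Theorem \ref{thm LIL}}
Take $I=[-1,1]$. By \eqref{eq lin} and the Borel--Cantelli lemma, almost surely $\|g_n-\xi_n(0)\iota\|\le\ln n$ for all large integers $n$. For $n\le s\le n+1$ it follows that
\[
\|g_s-\xi_n(0)\iota\|\le e^{s-n}\|g_n-\xi_n(0)\iota\|\le e\ln n .
\]
Apply this to the field translated by $t$, and use \eqref{eq Taylor}. Almost surely,
\[
\sup_{|x|\le1}\Big|\frac{X(t+rx)-X(t)}{r}-\frac12t^{-\gamma/2}\,\xi_{\lfloor L_1\rfloor}(t)\,x\Big|=O(L_2)\qquad\text{as }r\to0+ .
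\]
The sequence $\xi_n(t)$ is a random walk with standard normal steps. By the classical LIL, $\xi_n(t)/\sqrt{2n\ln\ln n}$ is almost surely bounded and has $[-1,1]$ as its set of limit points. Since $\ln\ln L_1=L_3$ and $L_2=o(\sqrt{L_1L_3})$, the theorem follows.\qed

\end{document}
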